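\documentclass{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\define}[1]{{\bf\boldmath #1}}
\newcommand{\maps}{\colon}
\newcommand{\To}{\Rightarrow}
\newcommand{\Int}{{\textstyle\int}}
\newcommand{\C}{\mathsf{C}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\S}{\mathsf{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\MC}{\mathsf{mCat}}
\newcommand{\BMC}{\mathsf{bmCat}}
\newcommand{\SMC}{\mathsf{smCat}}
\newcommand{\SSMC}{\mathsf{ssmCat}}
\newcommand{\MICat}{\mathsf{mICat}}
\newcommand{\BMICat}{\mathsf{bmICat}}
\newcommand{\SMICat}{\mathsf{smICat}}
\newcommand{\SSMICat}{\mathsf{ssmICat}}
\newcommand{\NM}{\mathsf{NetMod}}
\newcommand{\Op}{\mathsf{Op}}
\newcommand{\CN}{\mathrm{O}}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\dom}{dom}

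\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\begin{document}

\title{Network Operads from Rooted Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Baez, Foley, Moeller and Pollard built an operad from any `network model',
in a functorial way. They did so by showing that the Grothendieck
construction turns lax symmetric monoidal functors $F \maps \C \to \Cat$
into symmetric monoidal categories $\Int F$, again functorially. We give a
short proof in which none of the axioms is checked in $\Int F$. We use a
category of `rooted diagrams', whose morphisms are composed and tensored
just as in $\C \times \Cat$, so that the axioms hold there automatically.
Evaluating diagrams at their roots then carries all the axioms to $\Int F$
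at once.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A large network can be put together from small ones by placing them next to
each other, renumbering their vertices, and adding new links. Baez, Foley,
Moeller and Pollard \cite{BFMP} gave a framework for such procedures that
covers simple graphs, multigraphs, hypergraphs, Petri nets and more. Each
kind of network is described by a `network model': a lax symmetric monoidal
functor $F \maps \S(C) \to \Cat$, where $\S(C)$ is the groupoid of lists of
vertex colors drawn from a set $C$. Their main result says that the
procedures for assembling networks form a typed operad $\CN_F$, depending
functorially on $F$. It rests on a more general theorem: for any small
symmetric monoidal category $\C$ and any lax symmetric monoidal functor
$F \maps \C \to \Cat$, the Grothendieck construction $\Int F$ is a symmetric
monoidal category, depending functorially on the pair $(\C,F)$.

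Why should this take any work? The structure on $\Int F$ is easy to write
down, but there are many laws to verify, and composition in $\Int F$ is
twisted. For simple graphs, a morphism of $\Int F$ is a pair $(\sigma,g)$
consisting of a permutation and a graph on the same vertices, and
\[ (\sigma',g') \circ (\sigma,g) = (\sigma'\sigma,\; g' \cup \sigma' g). \]
However, we can trade the graph $g$ for the function
$h \mapsto g \cup \sigma h$. We lose nothing, since $g$ is the value of this
function on the graph with no edges. And the twist is gone: permutations now
compose with permutations, and functions with functions.

Our proof applies this trick to the whole theorem. We consider diagrams in
the categories $Fc$ whose shape has a terminal object, which we call the
`root'. These form a category $\D F$ with two functors out of it:
\[
\begin{tikzcd}[column sep=huge]
\C \times \Cat & \D F \arrow[l, "\textrm{forget}"'] \arrow[r, "R"] & \Int F.
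\end{tikzcd}
\]
Both preserve all the structure on the nose. The first is faithful, so
$\D F$ inherits its laws from $\C$ and $\Cat$. The second evaluates a diagram
at its root. It has a section, so $\Int F$ inherits its laws from $\D F$.
This one argument gives every functoriality, naturality and coherence law
for $\Int F$ and for the lax monoidal functors between such categories, in
the monoidal, braided and symmetric cases alike.

The original proof takes up these laws and these cases one after another.
The later proof by Moeller and Vasilakopoulou \cite{MV} treats them
uniformly, and gives a more general result, but it needs pseudomonoids in
2-categories of fibrations and indexed categories. We need only commuting
squares and terminal objects.

In Section \ref{sec:netmod} we recall the definitions. In Section
\ref{sec:Grothendieck} we introduce rooted diagrams, use them to prove the
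theorem on $\Int F$ (Thm.\ \ref{thm:main}), and discuss related work. In
Section \ref{sec:operads} we deduce the theorem on operads (Thm.\
\ref{thm:operad}). Both statements come from \cite{BFMP}, but no result of
that paper is used in proving them.

\section{Network models}
\label{sec:netmod}

We make the category $\Cat$ of small categories symmetric monoidal using
$\times$ and the terminal category $\one$. In any monoidal category we write
$\alpha$, $\lambda$, $\rho$ for the associator and unitors, and $B$ for the
braiding if there is one. We call these the \define{constraints}, and usually
omit their subscripts.

A \define{lax monoidal functor} $F \maps \C \to \Cat$ is a functor together
with functors $\Phi = \Phi_{c,d} \maps Fc \times Fd \to F(c \otimes d)$ and
$\phi \maps \one \to FI$ such that
\begin{align}
F(f \otimes f') \circ \Phi &= \Phi \circ (Ff \times Ff'),
  \label{eq:Fnat} \\
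F\alpha \circ \Phi \circ (\Phi \times 1) &= \Phi \circ (1 \times \Phi) \circ \alpha,
  \label{eq:Fassoc} \\
F\lambda \circ \Phi \circ (\phi \times 1) &= \lambda, \qquad
F\rho \circ \Phi \circ (1 \times \phi) = \rho.
  \label{eq:Funit}
\end{align}
When $\C$ is braided or symmetric, we call $F$ \define{braided} or
\define{symmetric} if also
\begin{equation}
\label{eq:Fbraid}
FB \circ \Phi = \Phi \circ B.
\end{equation}

\begin{defn}
\label{defn:MICat}
An object of $\MICat$ is a small monoidal category $\C$ with a lax monoidal
functor $F \maps \C \to \Cat$. A morphism
$(G,\theta) \maps (\C,F) \to (\C',F')$ consists of:
\begin{itemize}
\item a lax monoidal functor $G \maps \C \to \C'$, with structure maps
$\Gamma \maps Gc \otimes Gd \to G(c \otimes d)$ and $\gamma \maps I \to GI$;
\item a monoidal natural transformation $\theta \maps F \To F'G$, that is,
functors $\theta_c \maps Fc \to F'Gc$ such that
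\begin{align}
F'Gf \circ \theta_c &= \theta_d \circ Ff \qquad (f \maps c \to d),
  \label{eq:Gnat} \\
F'\Gamma \circ \Phi' \circ (\theta_c \times \theta_d)
  &= \theta_{c \otimes d} \circ \Phi,
\qquad F'\gamma \circ \phi' = \theta_I \circ \phi.
  \label{eq:Gmon}
\end{align}
\end{itemize}
The composite $(G',\theta') \circ (G,\theta)$ consists of $G'G$, with
structure maps $G'\Gamma \circ \Gamma'$ and $G'\gamma \circ \gamma'$, and the
functors $\theta'_{Gc} \circ \theta_c$.
\end{defn}

Taking $\C$, $F$ and $G$ to be braided or symmetric gives categories
$\BMICat$ and $\SMICat$. Inside the latter is the subcategory $\SSMICat$ where
$\C$ and $G$ are strict, while $F$ is still lax. Leaving out $F$ and $\theta$
from these four definitions gives categories $\MC$, $\BMC$, $\SMC$ and
$\SSMC$.

For a set $C$, let $\S(C)$ be the category whose objects are finite lists of
elements of $C$, a morphism $(c_1,\dots,c_n) \to (d_1,\dots,d_n)$ being a
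permutation $\sigma$ with $d_{\sigma(i)} = c_i$ for each $i$. Concatenation
and block permutations make it strict symmetric monoidal. A function
$f \maps C \to C'$ gives a strict symmetric monoidal functor
$f_* \maps \S(C) \to \S(C')$, which applies $f$ to the entries of each list
and leaves permutations alone. Thus $1_* = 1$ and $(f'f)_* = f'_* f_*$.

\begin{defn}
\label{defn:NM}
A \define{network model} is a set $C$ with a lax symmetric monoidal functor
$F \maps \S(C) \to \Cat$. These are the objects of a category $\NM$. A
morphism $(f,\theta) \maps (C,F) \to (C',F')$ is a function $f \maps C \to C'$
with a monoidal natural transformation $\theta \maps F \To F'f_*$. The
functions compose as usual, and the transformations compose as in Def.\
\ref{defn:MICat}.
\end{defn}

\begin{ex}[\textbf{Simple graphs}]
\label{ex:graphs}
If $C$ has one element, a list is determined by its length $n$. Let $F(n)$ be
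the category with one object whose morphisms are the simple graphs on
$\{1,\dots,n\}$, composed by taking the union $\cup$ of their edge sets.
Permutations act by renumbering vertices, and $\Phi$ is the disjoint union
$\sqcup$. This is the basic network model of \cite{BFMP}.
\end{ex}

\section{The Grothendieck construction}
\label{sec:Grothendieck}

Let $\C$ be a small category and $F \maps \C \to \Cat$ a functor. An object of
the \define{Grothendieck construction} $\Int F$ is a pair $(c,x)$ with
$c \in \C$ and $x \in Fc$. A morphism $(c,x) \to (d,y)$ is a pair $(f,g)$ with
$f \maps c \to d$ and $g \maps Ff(x) \to y$. The identities are the pairs
$(1,1)$, and
\begin{equation}
\label{eq:comp}
(f',g') \circ (f,g) = (f'f,\; g' \circ Ff'(g)).
\end{equation}

Here is the structure that \cite[Sec.\ 6]{BFMP} puts on $\Int F$ when $F$ is
lax monoidal, with $\phi$ viewed as an object of $FI$:
\begin{equation}
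\label{eq:structure}
\begin{gathered}
(c,x) \otimes (c',x') = (c \otimes c', \Phi(x,x')), \qquad I = (I,\phi), \\
(f,g) \otimes (f',g') = (f \otimes f', \Phi(g,g')), \\
\alpha = (\alpha,1), \quad \lambda = (\lambda,1), \quad
\rho = (\rho,1), \quad B = (B,1).
\end{gathered}
\end{equation}
For a morphism $(G,\theta)$ of $\MICat$, the proposed lax monoidal functor
$\widehat{G} \maps \Int F \to \Int F'$ is
\begin{equation}
\label{eq:Ghat}
\begin{gathered}
\widehat{G}(c,x) = (Gc, \theta_c x), \qquad
\widehat{G}(f,g) = (Gf, \theta_d\, g), \\
\widehat{\Gamma} = (\Gamma,1), \qquad \widehat{\gamma} = (\gamma,1).
\end{gathered}
\end{equation}
Here and below, anything involving $B$ applies only in the braided and
symmetric cases. For now these are just formulas, and we assume nothing about
them.

\subsection{Rooted diagrams}

\begin{defn}
\label{defn:DF}
A \define{rooted diagram} in $F$ is a triple $(c,T,p)$, where $c$ is an object
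of $\C$, $T$ is a small category with a chosen terminal object $\ast$ called
its \define{root}, and $p \maps T \to Fc$ is a functor. A morphism
$(f,u) \maps (c,T,p) \to (d,U,q)$ is a morphism $f \maps c \to d$ and a
functor $u \maps T \to U$ making this square commute:
\[
\begin{tikzcd}
T \arrow[r,"u"] \arrow[d,"p"'] & U \arrow[d,"q"] \\
Fc \arrow[r,"Ff"'] & Fd.
\end{tikzcd}
\]
Composing componentwise, we obtain a (large) category $\D F$.
\end{defn}

It is essential that $u$ need not preserve the root. Instead there is a unique
morphism $!_u \maps u(\ast) \to \ast$ in $U$. We define \define{evaluation at
the root} by
\[ R(c,T,p) = (c,\, p(\ast)), \qquad R(f,u) = (f,\, q(!_u)). \]
Since $q(!_u)$ goes from $qu(\ast) = Ff(p(\ast))$ to $q(\ast)$, the pair
$R(f,u)$ is a morphism from $R(c,T,p)$ to $R(d,U,q)$. Note that
\begin{equation}
\label{eq:root}
R(f,u) = (f,1) \quad \textrm{whenever } u(\ast) = \ast.
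\end{equation}

In the other direction, an object $x \in Fc$ has a slice category $Fc/x$, with
root $1_x$ and forgetful functor $\dom \maps Fc/x \to Fc$. For a morphism
$(f,g) \maps (c,x) \to (d,y)$, let $u_{f,g} \maps Fc/x \to Fd/y$ be the functor
sending an object $h \maps z \to x$ to $g \circ Ff(h)$ and a morphism $k$ to
$Ff(k)$. Then $\dom \circ\, u_{f,g} = Ff \circ \dom$, so
\[ L(c,x) = (c,\, Fc/x,\, \dom), \qquad L(f,g) = (f,\, u_{f,g}) \]
define a rooted diagram and a morphism $L(c,x) \to L(d,y)$.

\begin{lem}
\label{lem:root}
$R$ preserves identities and composition, and $RL$ is the identity on the
objects and morphisms of $\Int F$.
\end{lem}

\begin{proof}
Identities are preserved by Eq.\ \ref{eq:root}. Given
$(f,u) \maps (c,T,p) \to (d,U,q)$ and $(f',u') \maps (d,U,q) \to (e,V,r)$, we
have ${!_{u'u}} = {!_{u'}} \circ u'(!_u)$, because the root of $V$ is terminal.
Applying $r$ and using $ru' = Ff' \circ q$ gives
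\[ r(!_{u'u}) = r(!_{u'}) \circ Ff'(q(!_u)). \]
By Eq.\ \ref{eq:comp}, this says $R(f'f,u'u) = R(f',u') \circ R(f,u)$.

Next, $RL(c,x) = (c,\dom 1_x) = (c,x)$. The functor $u_{f,g}$ sends $1_x$ to
$g$, and the unique morphism from $g$ to $1_y$ in $Fd/y$ is $g$ itself. So
$RL(f,g) = (f,g)$.
\end{proof}

\begin{ex}[\textbf{Simple graphs, revisited}]
In Ex.\ \ref{ex:graphs}, the objects of the slice of $F(n)$ are the simple
graphs on $n$ vertices, and the root is the graph with no edges. On objects,
$u_{\sigma,g}$ is the function $h \mapsto g \cup \sigma h$ from the
introduction.
\end{ex}

\subsection{Tensoring rooted diagrams}

Suppose now that $F$ is lax monoidal. Giving $T \times T'$ the root
$(\ast,\ast)$, we set
\[
\begin{gathered}
(c,T,p) \otimes (c',T',p') =
  (c \otimes c',\, T \times T',\, \Phi \circ (p \times p')),
\qquad I = (I,\one,\phi), \\
(f,u) \otimes (f',u') = (f \otimes f', u \times u').
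\end{gathered}
\]
As constraints we take the pairs $(\alpha,\alpha)$, $(\lambda,\lambda)$,
$(\rho,\rho)$ and $(B,B)$, with first entry from $\C$ and second entry from
$\Cat$. For a morphism $(G,\theta) \maps (\C,F) \to (\C',F')$ we set
\[
\begin{gathered}
\widetilde{G}(c,T,p) = (Gc,\, T,\, \theta_c \circ p), \qquad
\widetilde{G}(f,u) = (Gf,u), \\
\widetilde{\Gamma} = (\Gamma, 1_{T \times T'}), \qquad
\widetilde{\gamma} = (\gamma, 1_\one).
\end{gathered}
\]

\begin{lem}
\label{lem:DF}
These formulas make $\D F$ a monoidal category and
$\widetilde{G} \maps \D F \to \D F'$ a lax monoidal functor. They are braided
for objects and morphisms of $\BMICat$, and symmetric for those of $\SMICat$.
\end{lem}

\begin{proof}
Each pair listed above must make the square in Def.\ \ref{defn:DF} commute. In
each case the square is one of the hypotheses, precomposed with the diagrams
involved. For tensor products and the associator, Eqs.\ \ref{eq:Fnat} and
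\ref{eq:Fassoc} give
\begin{align*}
F(f \otimes f')\, \Phi\, (p \times p')
 &= \Phi\, (Ff \times Ff')(p \times p') \\
 &= \Phi\, (q \times q')(u \times u'), \\[1ex]
F\alpha\; \Phi\, (\Phi \times 1)((p \times q) \times r)
 &= \Phi\, (1 \times \Phi)\, \alpha\, ((p \times q) \times r) \\
 &= \Phi\, (1 \times \Phi)(p \times (q \times r))\, \alpha.
\end{align*}
In the same way Eqs.\ \ref{eq:Funit} and \ref{eq:Fbraid} give
\[
F\lambda\; \Phi\, (\phi \times p) = p\lambda, \quad
F\rho\; \Phi\, (p \times \phi) = p\rho, \quad
FB\; \Phi\, (p \times q) = \Phi\, (q \times p) B.
\]
Eq.\ \ref{eq:Gnat} gives $F'Gf \circ \theta_c\, p = \theta_d\, q u$, the square
for $\widetilde{G}(f,u)$. The squares for $\widetilde{\Gamma}$ and
$\widetilde{\gamma}$ are the two parts of Eq.\ \ref{eq:Gmon}, the first
precomposed with $p \times p'$.

The constraints are invertible because their components are. All operations on
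morphisms are performed componentwise, so each axiom for $\D F$ is the same
axiom for $\C$ paired with the same axiom for $\Cat$. Likewise each axiom for
$\widetilde{G}$ is the same axiom for $G$ paired with the same axiom for the
identity functor on $\Cat$.
\end{proof}

\subsection{The monoidal, braided and symmetric constructions}

\begin{thm}
\label{thm:main}
Eqs.\ \ref{eq:structure} and \ref{eq:Ghat} define functors
\begin{align*}
\Int \maps \MICat &\to \MC, & \Int \maps \BMICat &\to \BMC, \\
\Int \maps \SMICat &\to \SMC, & \Int \maps \SSMICat &\to \SSMC,
\end{align*}
each uniquely determined by sending $(\C,F)$ to $\Int F$ and $(G,\theta)$ to
$\widehat{G}$.
\end{thm}

\begin{proof}
First, evaluation at the root takes each operation on rooted diagrams to the
corresponding formula in Eqs.\ \ref{eq:structure} and \ref{eq:Ghat}:
\begin{itemize}
\item $RI = I$, and $R(a \otimes b) = Ra \otimes Rb$ for objects or morphisms
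$a,b$ of $\D F$. This is because the root of a product is $(\ast,\ast)$ and
${!_{u \times u'}} = (!_u, !_{u'})$.
\item $R\widetilde{G} = \widehat{G}R$. Both sides send $(c,T,p)$ to
$(Gc, \theta_c\, p(\ast))$ and $(f,u)$ to $(Gf, \theta_d\, q(!_u))$.
\item $R$ sends the constraints of $\D F$ to those of $\Int F$, and
$\widetilde{\Gamma}, \widetilde{\gamma}$ to $\widehat{\Gamma},
\widehat{\gamma}$. This follows from Eq.\ \ref{eq:root}, since the second
components of all these morphisms preserve roots.
\end{itemize}
By Lemma \ref{lem:root}, every object and morphism of $\Int F$ is in the image
of $R$. So the morphisms in Eqs.\ \ref{eq:structure} and \ref{eq:Ghat} have the
required sources and targets, and the constraints of $\Int F$, being images of
isomorphisms, are invertible.

The remaining axioms for $\Int F$ and $\widehat{G}$ are equations. They are the
category laws, the functoriality of $\otimes$ and $\widehat{G}$, the naturality
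of the constraints and $\widehat{\Gamma}$, and the coherence laws for a
monoidal, braided or symmetric category or lax functor. Each says that for all
objects $X_i$ of $\Int F$, and all morphisms $m_j$ between specified pairs of
them, two expressions are equal. The expressions are built using identities,
composition, the operations above, and inverses of constraints.

Substitute $LX_i$ for $X_i$ and $Lm_j$ for $m_j$, and replace hats by tildes.
Since $L$ respects sources and targets, we get an instance of the same axiom
for rooted diagrams, and this holds by Lemma \ref{lem:DF}. Now apply $R$. It
preserves everything used to build the expressions, and $RL = 1$, so we obtain
the desired equation.

It remains to see that $\Int$ preserves identities, composition and strictness.
By Eq.\ \ref{eq:Ghat} it sends identities to identities, and
$\widehat{G'G} = \widehat{G'}\,\widehat{G}$ on objects and morphisms. The
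structure maps agree as well, since
\[
\widehat{G'}(\widehat{\Gamma}) \circ \widehat{\Gamma'}
= (G'\Gamma,1) \circ (\Gamma',1) = (G'\Gamma \circ \Gamma', 1),
\]
and likewise with $\gamma$ in place of $\Gamma$. Finally, a morphism $(f,1)$ is
an identity whenever $f$ is. So $\Int F$ is strict when $\C$ is, and
$\widehat{G}$ is strict when $G$ is.
\end{proof}

\begin{ex}[\textbf{Naturality of the braiding}]
For morphisms $m,m'$ of $\Int F$, the argument reads
\[
B \circ (m \otimes m') = R\bigl(B \circ (Lm \otimes Lm')\bigr)
= R\bigl((Lm' \otimes Lm) \circ B\bigr) = (m' \otimes m) \circ B.
\]
We apply $L$ only to the variables, so it does not matter that $L$ fails to
preserve tensor products.
\end{ex}

\subsection{Other perspectives}

Besides their direct proof, the authors of \cite{BFMP} outline a 2-categorical
one, which is carried out by Moeller and Vasilakopoulou \cite{MV}. One shows
that the Grothendieck construction is an equivalence between 2-categories with
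finite products, passes to pseudomonoids, and then identifies the pseudomonoids
on each side. This gives more than Thm.\ \ref{thm:main}: it allows $F$ to be a
pseudofunctor, and it characterizes the monoidal fibrations that arise. We do
not address those extensions. Shulman \cite{Shulman} had earlier studied
monoidal fibrations over a cartesian base, and Haderi and Stern \cite{HS} apply
the pseudomonoid method to other operadic structures when $F$ is set-valued.
Another route is to pull back the universal opfibration along $F$. Ramzi
\cite{Ramzi} explains this for $\infty$-categories, following Lurie and Hinich.
There is also a Grothendieck construction for operads themselves; see Heuts
\cite[Sec.\ 1]{Heuts}.

The ingredients of our proof are old. The category $\D F$ is, up to the choice
of roots, a full subcategory of the comma category $\Cat \downarrow F$. Lemma
\ref{lem:DF} is essentially the familiar fact that the comma category of a lax
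monoidal functor is monoidal; see \cite[Tags 00MP, 00MU]{Kerodon}, or Lack
\cite{Lack} for the general theory. The functor $R$ is a version of the `last
vertex map' of homotopy theory, and Lurie's relative nerve
\cite[Sec.\ 3.2.5]{HTT} also describes $\Int F$ using strictly commuting
diagrams. The section $L$ is a form of the Cayley--Yoneda embedding. For
networks, it is how unary operations act on the `canonical algebra' of
\cite[Sec.\ 8]{BFMP}. Passing a tensor product along a retraction is in the
spirit of Day's reflection theorem \cite{Day}, though we do not use that
result. Our contribution is to combine these ingredients, so that the whole of
Thm.\ \ref{thm:main} descends from an ordinary comma category. We know of no
earlier proof along these lines.

\section{Operads from network models}
\label{sec:operads}

The last step is the standard passage from symmetric monoidal categories to
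typed operads, also called colored operads \cite{Yau}. We include it for
completeness. Let $\Op$ be the category of typed operads. Its morphisms are
maps of types and operations that preserve composition, identities and the
actions of the symmetric groups.

Let $\E$ be a small strict symmetric monoidal category. We use Mac Lane's
coherence theorem \cite[Sec.\ XI.1]{MacLane} in this form: two morphisms built
from braidings and identities by tensoring and composing are equal if they
rearrange a given list of tensor factors by the same permutation. Thus each
$\tau \in S_k$ gives a well-defined natural isomorphism
\[
B_\tau \maps x_{\tau(1)} \otimes \cdots \otimes x_{\tau(k)}
\to x_1 \otimes \cdots \otimes x_k .
\]
Let the types of $\op(\E)$ be the objects of $\E$, and let the operations from
$x_1, \dots, x_k$ to $y$ be the morphisms
$x_1 \otimes \cdots \otimes x_k \to y$. The identity operations are the
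identity morphisms, and we set
\[
m \circ (m_1,\dots,m_k) = m \circ (m_1 \otimes \cdots \otimes m_k),
\qquad m\tau = m \circ B_\tau .
\]

\begin{prop}
\label{prop:op}
This defines a functor $\op \maps \SSMC \to \Op$, where $\op(H)$ acts as $H$ on
both types and operations.
\end{prop}

\begin{proof}
The associative and unit laws hold because $\E$ is a category and $\otimes$ is
a strictly associative and unital functor. Coherence gives $B_1 = 1$ and
$B_{\tau\tau'} = B_\tau B_{\tau'}$, so the symmetric groups act. It also gives
\[ B_{\tau_1} \otimes \cdots \otimes B_{\tau_k} = B_{\tau_1 + \cdots + \tau_k}, \]
where $+$ denotes the block sum of permutations. This yields equivariance in
the inner operations. Naturality and coherence give
\[
B_\tau \circ (m_{\tau(1)} \otimes \cdots \otimes m_{\tau(k)})
= (m_1 \otimes \cdots \otimes m_k) \circ B_{\overline{\tau}},
\]
where $\overline{\tau}$ permutes the lists of inputs of the $m_i$ as blocks,
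according to $\tau$. This yields equivariance in the outer operation. A strict
symmetric monoidal functor $H$ preserves identities, composites, tensor
products and each $B_\tau$, so $\op(H)$ is a morphism of operads. Since
$\op(H)$ acts as $H$, the assignment $\op$ is functorial.
\end{proof}

\begin{thm}
\label{thm:operad}
Every network model $(C,F)$ gives a typed operad $\CN_F = \op(\Int F)$, its
\define{network operad}. This assignment extends uniquely to a functor
$\CN \maps \NM \to \Op$ sending each morphism $(f,\theta)$ to
$\op(\widehat{f_*})$.
\end{thm}

\begin{proof}
By Def.\ \ref{defn:NM}, sending $(C,F)$ to $(\S(C),F)$ and $(f,\theta)$ to
$(f_*,\theta)$ gives a functor $\NM \to \SSMICat$. Using Thm.\ \ref{thm:main}
and Prop.\ \ref{prop:op}, let $\CN$ be the composite
\[
\NM \longrightarrow \SSMICat \xrightarrow{\ \int\ } \SSMC
\xrightarrow{\ \op\ } \Op .
\]
It has the prescribed values on objects and morphisms, and these determine it.
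\end{proof}

\begin{ex}[\textbf{The operad of simple graphs}]
For the network model of Ex.\ \ref{ex:graphs}, the types of $\CN_F$ are the
natural numbers. There are operations from $n_1,\dots,n_k$ to $n$ only when
$n_1 + \cdots + n_k = n$, and then they are the pairs $(\sigma,g)$ with
$\sigma \in S_n$ and $g$ a simple graph on $n$ vertices. By Eqs.\
\ref{eq:comp} and \ref{eq:structure}, the composite of $(\sigma,g)$ with
$(\tau_1,h_1), \dots, (\tau_k,h_k)$ is
\[
\bigl(\sigma(\tau_1 + \cdots + \tau_k),\;
g \cup \sigma(h_1 \sqcup \cdots \sqcup h_k)\bigr).
\]
This is the procedure we began with: place the graphs $h_i$ next to each other,
renumber their vertices using $\sigma$, and add the links in $g$.
\end{ex}

\end{document}
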